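\documentclass{elsart}
\usepackage{amssymb}
\def\xmax{X_{\rm max}}
\def\Ex{{\rm E}}
\def\ind{{\bf 1}}

\begin{document}
\begin{frontmatter}

\title{Strong colour fields and the largest muon content
of cosmic ray showers of given depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A larger baryon/meson ratio, combined with a fast rise of the p-Air cross
section, has been proposed to explain the muon content and the depth of
ultra-high energy showers. We derive a closed upper bound on the average
muon number at given mean depth of energy release. It holds for any
primary composition and for all secondary spectra that obey a few explicit
inequalities, and we construct a cascade that attains it. The cross
section enters only through its product with the electromagnetic energy
fraction, and a muon excess limits this product from above. For
representative inputs at $10^{19}$ eV, with modifications beyond LHC
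energies, the proposed rise of the cross section cancels three quarters of
the increase of the bound due to baryon production.
\end{abstract}

\end{frontmatter}

The first collisions in a cosmic ray shower of $10^{19}$ eV take place
well above the reach of the LHC, which corresponds to about $10^{17}$ eV
on a fixed target. Neither the cross sections nor the spectra of the
secondaries have been measured there at accelerators. A simulation can
show that one extrapolation fails, but it cannot tell whether some other
choice of spectra would succeed.

The unknown mass number $A$ of the primary adds to the difficulty.
Heavier nuclei give more muons $N_\mu$ and a smaller depth of maximum
$\xmax$ \cite{Matthews}. A test of hadronic interactions must therefore
compare muon numbers at equal depth.

In this comparison the data of the Pierre Auger Observatory contain too
many muons \cite{Auger15,Albrecht}. Between $10^{18.5}$ and $10^{19}$ eV
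they call for a hadronic signal 15--25\% larger, in showers 20--50
g\,cm$^{-2}$ deeper, than three LHC-tuned models predict \cite{Auger24}.

Baryon production is known to raise $N_\mu$ \cite{Pierog}.
Alvarez-Mu\~niz, Dias de Deus and Pajares \cite{ADP} attributed a growing
baryon/meson ratio $B/M$ to strong colour fields. They simulated proton
showers with $B/M$ rising from $10^{14}$ eV on, and obtained up to 50\%
more muons. To lower $\langle\xmax\rangle$ they also increased the cross
section, within the Froissart bound. At $10^{19}$ eV their choices are
$B/M=0.6$ and 1.8 times the standard cross section. A version with string
percolation starting above LHC energies was studied in \cite{perc}.

Other studies have varied the cross section, multiplicity, elasticity and
particle ratios within families of a few parameters
\cite{Ulrich,Allen,Baur,Manshanden,Mochi,Blazek}, or varied the mechanisms
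of a given generator \cite{Ostapchenko}. They single out the energy given
to neutral pions as the most effective handle on $N_\mu$. Closest to our
approach, Cazon et al.\ related $N_\mu$ and $\xmax$ to energy-weighted
sums over the secondaries of the first collision \cite{Cazon18,Cazon25}.
The Auger Collaboration has used relations of this kind, fitted to six
generators, to interpret its data \cite{Auger26}. To our knowledge these
works give no limit on the muon number at given depth that is valid
outside the families examined.

In this work we derive such a limit, Eq.~(\ref{main}), with all the
modified generations of the cascade included, and show that it is
attained. The single example of \cite{ADP} is thus replaced by a necessary
and sufficient condition for reproducing both observables within a general
class of models. The derivation is exact for the mean depth of energy
release. Its translation to $\xmax$, and the numbers given at the end, are
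approximate.

We first specify the collisions. In the Schwinger mechanism
\cite{Schwinger} a string of tension $\kappa$ gives
$B/M\sim\exp(-3\pi m^2/\kappa)$, with $m$ the quark mass. Fused strings
have a larger tension \cite{Biro}, so that $B/M$ grows towards 1
\cite{ADP}. Fusion also changes the multiplicity and the inelasticity,
which is a reason to leave the spectra free.

Let $E$ be the primary energy and $E_*$ any threshold above which the
interactions are modified. We call a hadron {\it fast} if its energy
$\varepsilon$ exceeds $E_*$. A fast hadron collides after a mean path
$\lambda$, and its secondaries take energy fractions $x_i$ with
$\sum x_i=1$. Neutral pions and other short-lived particles decay at the
vertex, and electrons are counted as photons. Averaging over collisions,
we define
\begin{equation}
q=\Big\langle\sum_{\gamma}x_i\Big\rangle,\quad
\zeta_\gamma=-\Big\langle\sum_{\gamma}x_i\ln x_i\Big\rangle,\quad
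\zeta_h=-\Big\langle\sum_{\rm hadrons}x_i\ln x_i\Big\rangle .
\label{vars}
\end{equation}
These are the variables of \cite{Cazon25}, taken after $\pi^0$ decay. A
nucleus is treated as $A$ nucleons of energy $E/A>E_*$, as is usual for
average quantities \cite{Engel}. Bound nucleons may be given their own
mean path and spectra.

The quantities $\lambda$, $q$, $\zeta_\gamma$ and $\zeta_h$ may depend on
the species and energy of the fast hadron in any way, provided that
\begin{equation}
q\geq r\,(1-q),\qquad \zeta_\gamma\geq r\,\zeta_h ,
\label{Hr}
\end{equation}
\begin{equation}
\frac{\lambda}{q}\leq\Lambda+X_0\ln\frac{E}{A\varepsilon}
\label{HL}
\end{equation}
for some positive constants $r$ and $\Lambda$. Here $X_0$ is the radiation
length. The constant $r$ is a lower limit on the ratio of electromagnetic
to hadronic energy. The second inequality in (\ref{Hr}) follows from the
first if photons are on average no harder than hadrons, that is, if
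$\zeta_\gamma/q\geq\zeta_h/(1-q)$. The ratio $\lambda/q$ is the
attenuation length of the hadronic energy. Eq.~(\ref{HL}) limits it to
$\Lambda$ at the energy per nucleon of the primary, and lets it grow by up
to 85 g\,cm$^{-2}$ per decade towards lower energies. Raising $B/M$ lowers
$r$ and raises $\Lambda$, while raising the cross section lowers
$\Lambda$.

We follow the cascade until all its energy is in photons or in hadrons
with $\varepsilon\leq E_*$. We call these particles {\it seeds}. Our last
condition on the collisions limits their multiplicity. Over the ensemble
of showers,
\begin{equation}
\frac{\mbox{total energy of hadronic seeds}}
     {\mbox{number of hadronic seeds}}\geq\varepsilon_0\equiv Ee^{-U},
\label{HU}
\end{equation}
with $\varepsilon_0\leq E_*$ and $U>1$. Individual seeds may be
arbitrarily soft.

As a measure of depth we use $\bar X$, the mean depth at which energy
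leaves the cascade, either by ionization or into muons and neutrinos.
Unlike $\xmax$, it is exactly an energy-weighted average over subshowers.
Each seed starts an ordinary subshower. With $u=\ln(E/\varepsilon)$, and
with depths counted from the birth of the seed, we assume
\begin{equation}
\begin{array}{lll}
\mbox{hadrons:}\quad &
\langle N_\mu\rangle\leq N_h\,(\varepsilon/E)^{\beta},\quad &
\bar X\leq X_h-Du,\\[3pt]
\mbox{photons:} &
\langle N_\mu\rangle\leq \nu N_h\,\varepsilon/E, &
\bar X\leq X_h+\Delta-X_0u,
\end{array}
\label{seeds}
\end{equation}
wherever the seed is born. These are the usual power and logarithmic laws
\cite{Matthews}. We use them only as upper envelopes, so that different
hadron species need not behave alike. The constant $\nu$, with
$0\leq\nu<1$, accounts for photoproduction, and $D$ and $\Delta$ are
positive. We write $a=1-\beta$, with $0<a<1$. For the complete shower we
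define
\begin{equation}
n=\langle N_\mu\rangle/N_h,\qquad \delta=X_h-\bar X ,
\end{equation}
and we abbreviate
\begin{equation}
L=\Delta+\Lambda,\qquad D_r=D+rX_0 .
\end{equation}

We shall first find how much depth it costs to put energy into hadronic
seeds. Pick a unit of the primary energy at random and follow it. At each
collision it passes to secondary $i$ with probability $x_i$. This is the
tagged fragment of fragmentation theory \cite{Bertoin}, and its
expectation values $\Ex[\ldots]$ are energy-weighted shower averages. Let
$u_0=\ln A$, and let $u_k\geq u_{k-1}$ be the value of $u$ for its carrier
after $k$ collisions. The tag reaches a seed after $G$ collisions. By
(\ref{Hr}) it enters a photon with probability at least $r/(1+r)$ at each
step, so $\Ex[G]$ is finite.

Let $\ind_\gamma$ and $\ind_h$ indicate that the seed is a photon or a
hadron, and let $f$ and $h=1-f$ be the two probabilities. The first
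collision alone gives
\begin{equation}
h\leq\frac{1}{1+r},\qquad\mbox{that is,}\qquad f\geq rh .
\label{cap}
\end{equation}
Denote by $\lambda_k$, $q_k$, $\zeta_{\gamma,k}$ and $\zeta_{h,k}$ the
parameters of the hadron that carries the tag into collision $k$. The
earlier steps decide whether this collision occurs. Given these steps, the
tag travels a mean path $\lambda_k$ and enters a photon with probability
$q_k$. By (\ref{HL}), the mean depth $\tau$ at which the seed is born
therefore obeys
\begin{eqnarray}
\tau=\Ex\Big[\sum_{k=1}^G\lambda_k\Big]
&\leq&\Ex\Big[\sum_{k=1}^G q_k\{\Lambda+X_0(u_{k-1}-u_0)\}\Big]\nonumber\\
&=&\Lambda f+X_0\,\Ex[(u_{G-1}-u_0)\ind_\gamma].
\label{tau}
\end{eqnarray}
In the same way, $\zeta_{\gamma,k}$ and $\zeta_{h,k}$ are the
contributions of photons and of hadrons to the mean of $u_k-u_{k-1}$.
Hence, by (\ref{Hr}),
\begin{eqnarray}
\Ex[(u_G-u_{G-1})\ind_\gamma]=\Ex\Big[\sum_{k=1}^G\zeta_{\gamma,k}\Big]
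&\geq& r\,\Ex\Big[\sum_{k=1}^G\zeta_{h,k}\Big]\nonumber\\
&\geq& r\,\Ex[(u_G-u_0)\ind_h].
\label{entropy}
\end{eqnarray}
In the last step we dropped the non-negative hadronic increments of those
histories that end in a photon.

Write $\langle\ldots\rangle_h$ for the average over histories that end in
a hadronic seed, with $u=u_G$. We split
$u_G=u_0+(u_{G-1}-u_0)+(u_G-u_{G-1})$ and use (\ref{tau}) and
(\ref{entropy}). The terms in $u_{G-1}-u_0$ cancel, leaving
\begin{equation}
\tau-X_0\Ex[u_G\ind_\gamma]\leq
\Lambda f-rX_0h\langle u\rangle_h-X_0(f-rh)\ln A .
\label{combined}
\end{equation}
The last term is the only one that contains $A$ explicitly, and by
(\ref{cap}) it can be dropped. Adding the depth of the subshower to that
of its seed, Eq.~(\ref{seeds}) gives
\begin{equation}
\bar X\leq\tau+X_h+f\Delta-X_0\Ex[u_G\ind_\gamma]-Dh\langle u\rangle_h .
\label{depth}
\end{equation}
Together these imply $-\delta\leq(1-h)L-D_rh\langle u\rangle_h$, or
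\begin{equation}
h\,\langle L+D_ru\rangle_h\leq L+\delta .
\label{budget}
\end{equation}
Eqs.~(\ref{cap}) and (\ref{budget}) are linear in the distribution of the
tag, so they also hold for any mixture of primaries.

We shall next consider the muons. A seed receives the tag with probability
$e^{-u}$, so the mean number of hadronic seeds is $h\langle e^u\rangle_h$.
Their mean total energy is $hE$. Eqs.~(\ref{HU}) and (\ref{seeds}) then
read
\begin{equation}
\langle e^{u}\rangle_h\leq e^U,\qquad
n-\nu\leq h\,\langle e^{au}-\nu\rangle_h .
\label{muons}
\end{equation}
Softer seeds give more muons per unit energy, but they use more of the
depth available in (\ref{budget}). To find the best compromise we set
\begin{equation}
c=\frac{e^{aU}-\nu}{L+D_rU},\qquad \eta=ae^{aU}-cD_r ,
\end{equation}
and suppose that the constants satisfy
\begin{equation}
c\,(L+D_r)\geq 1-\nu+ae^{aU},
\label{cond}
\end{equation}
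as they do in all the examples below. We claim that for every $u\geq0$
\begin{equation}
e^{au}-\nu\leq c\,(L+D_ru)+\eta\,(e^{u-U}-1),\qquad\mbox{with }\eta>0 .
\label{point}
\end{equation}

To see this, let $g(u)=e^{au}-\nu-c(L+D_ru)$. It is strictly convex, with
$g(U)=0$ and $g'(U)=\eta$, so $g(0)>-\eta U$. Condition (\ref{cond}) says
that $g(0)\leq-\eta$. As $U>1$, it follows that $\eta>0$. Now let
$H(u)=\eta(e^{u-U}-1)-g(u)$. Then $H(U)=H'(U)=0$ and
$H(0)\geq\eta e^{-U}>0$. The second derivative
$H''=\eta e^{u-U}-a^2e^{au}$ changes sign once, from negative to positive,
at some point $u_1$. If $u_1\geq U$, concavity would give $H(0)<0$, so
$u_1<U$. For $u\geq u_1$ the function $H$ is convex with a double zero at
$U$, and is therefore non-negative. If $u_1>0$, it is concave on $[0,u_1]$
and non-negative at both ends. This proves (\ref{point}).

We average (\ref{point}) over the hadronic seeds. By (\ref{muons}) the
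last term has a non-positive average, and (\ref{budget}) gives
$n-\nu\leq c(L+\delta)$. Also, $\langle e^{au}\rangle_h\leq e^{aU}$ by
Jensen's inequality, so that (\ref{cap}) gives
$n-\nu\leq(e^{aU}-\nu)/(1+r)$. We arrive at our main result.
{\it Under conditions (\ref{Hr})--(\ref{seeds}) and (\ref{cond}), for any
spectra and any primary composition,}
\begin{equation}
n\leq n_{\rm max}=\nu+
\left[\Big(\frac{E}{\varepsilon_0}\Big)^{1-\beta}-\nu\right]
\min\left\{
\frac{\Delta+\Lambda+\delta}{\Delta+\Lambda+(D+rX_0)U},\;
\frac{1}{1+r}\right\}.
\label{main}
\end{equation}

The first branch of the bound does not rely on exact power laws. Suppose
that hadrons of species $s$ give $N_h(\varepsilon/E)\,m_s(u)$ muons and
have depth $X_h-Y_s(u)$, with arbitrary functions $m_s$ and $Y_s$. The
same steps give $n\leq\nu+c(L+\delta)$ for any $c,\eta\geq0$ such that
\begin{equation}
m_s(u)-\nu\leq c\,[L+Y_s(u)+rX_0u]+\eta\,(e^{u-U}-1)
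\label{general}
\end{equation}
for all hadronic seeds. The last term grows like $1/\varepsilon$, so large
departures from (\ref{seeds}) are harmless for
$\varepsilon\ll\varepsilon_0$.

We now show that (\ref{main}) cannot be improved. Take equalities in
(\ref{seeds}), an integer $E/\varepsilon_0$, and a proton primary with
mean path $\lambda=q\Lambda$, where $q=r/(1+r)$. With probability $p$ a
collision yields $E/\varepsilon_0$ particles of energy $\varepsilon_0$.
Otherwise it yields a single particle of energy $E$. In both cases each
particle is a photon with probability $q$ and a hadron otherwise, and a
hadron of energy $E$ behaves like the primary. Then $\zeta_\gamma=pqU$ and
$\zeta_h=p(1-q)U$, so (\ref{Hr})--(\ref{HU}) hold with equality. The tag
goes on to another collision with probability $(1-p)(1-q)$, whence
\begin{equation}
\Ex[G]=\frac{1}{q+p(1-q)},\qquad f=q\,\Ex[G],\qquad h=p(1-q)\,\Ex[G].
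\end{equation}
It follows that $\tau=\lambda\Ex[G]=\Lambda f$ and
$\Ex[u_G\ind_\gamma]=pqU\Ex[G]=rhU$. Eqs.~(\ref{depth}) and (\ref{muons})
are now equalities, and give
\begin{equation}
\delta=h(L+D_rU)-L,\qquad n=\nu+h\,(e^{aU}-\nu).
\end{equation}
As $p$ runs from 0 to 1, $h$ runs from 0 to $1/(1+r)$, which traces the
whole first branch of (\ref{main}).

Next, divide every photon into $j$ equal ones. This preserves
(\ref{Hr})--(\ref{HU}), leaves $n$ unchanged and increases $\delta$ by
$fX_0\ln j$. A random $j$ gives the intermediate values. Therefore, with
the subshower laws (\ref{seeds}) taken as equalities, {\it a pair
$(n,\delta)$ with $n\geq\nu$ is produced by some model of the class if and
only if it satisfies (\ref{main})}. All these pairs are reached with the
same mean path, so a small depth does not by itself require a larger cross
section.

The optimal cascade is not meant to be realistic, but its structure is
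instructive. It has the smallest cross section allowed, and its
secondaries are either as hard as possible or as numerous as possible.
This is the direction found numerically in \cite{Mochi}, where the region
favoured by the Auger data was reached only with a lower cross section
together with higher elasticity and multiplicity. A preference for a more
uneven division of the energy was also found in \cite{Auger26}.

Another consequence of (\ref{main}) concerns the cross section
$\sigma=m_{\rm Air}/\lambda$, where
$m_{\rm Air}\simeq2.42\times10^4$ mb\,g\,cm$^{-2}$. Given $n>\nu$ and
$\delta$, let $h_0=(n-\nu)/(e^{aU}-\nu)$. Then (\ref{main}) is equivalent
to
\begin{equation}
h_0\leq\frac{1}{1+r},\qquad
\Lambda\geq\Lambda_{\rm min}=\frac{h_0D_rU-\delta}{1-h_0}-\Delta .
\label{Lmin}
\end{equation}
Suppose that $\Lambda_{\rm min}>0$ and that (\ref{cond}) holds strictly
there. The class of models grows with $\Lambda$, so (\ref{HL}) must fail
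for every $\Lambda<\Lambda_{\rm min}$. Since $q\geq r/(1+r)$, we obtain
\begin{equation}
\inf\,(q\,\sigma)\leq\frac{m_{\rm Air}}{\Lambda_{\rm min}},\qquad
\inf\,\sigma\leq\frac{1+r}{r}\,\frac{m_{\rm Air}}{\Lambda_{\rm min}},
\label{sigma}
\end{equation}
where the infimum runs over the fast hadrons. For a proton beam in which
$\lambda/q-X_0u$ is largest for the primary, these limits apply to
$\sigma_{\rm p-Air}$ at the energy $E$ itself. A muon excess at given
depth thus bounds the cross section from above at finite energy,
independently of the Froissart bound.

In order to make contact with data we evaluate (\ref{main}) for
$E=10^{19}$ eV and $E_*=10^{17}$ eV. From here on we identify differences
in $\bar X$ with differences in $\langle\xmax\rangle$, and use
representative inputs rather than a fit. We take $X_0=37$ and $D=25$
g\,cm$^{-2}$, and $\beta=0.92$--$0.93$ \cite{Albrecht,Cazon18}. Photon
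showers of this energy are about 200 g\,cm$^{-2}$ deeper than proton
showers and have nearly ten times fewer muons \cite{photons}. We set
$\nu=0.15$, and take for $N_h$ the muon number of standard proton showers.
To allow for deeper meson subshowers we place $X_h$ at 30 g\,cm$^{-2}$
beyond the proton value $X_p$, so that $\Delta=170$ g\,cm$^{-2}$.

We consider showers 40 g\,cm$^{-2}$ shallower than standard protons, which
is typical of the data, so that $\delta=70$ g\,cm$^{-2}$. The muon number
relative to a standard nucleus of the same depth is
\begin{equation}
R=n\,\exp[-a(X_p-\bar X)/D].
\end{equation}
The shifts found in \cite{Auger24} correspond to $R\simeq1.2$--$1.5$.

For standard collisions we take $r=0.30$ and $\Lambda=220$ g\,cm$^{-2}$,
that is, $q\simeq0.23$ and $\lambda\simeq51$ g\,cm$^{-2}$. We estimate the
effect of strong colour fields by $q\propto1/(1+B/M)$, starting from
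$B/M=0.075$. This assumes that produced baryons and mesons share the
energy in proportion to their numbers. It leaves out any further reduction
of $q$ through strangeness or through the lower inelasticity also
considered in \cite{ADP}. A standard shower has a few tens of collisions
above $E_*$, with a few hundred secondaries each, which suggests
$\varepsilon_0\sim10^{15}$ eV. We also show $\varepsilon_0=10^{14}$ eV,
which allows ten times as many hadrons.

\begin{table}[htbp]
\caption{Largest muon ratio $R$ at given depth, from Eq.~(\ref{main}), for
$E=10^{19}$ eV. The cross section is $F$ times the standard one, $\Lambda$
is in g\,cm$^{-2}$ and $\varepsilon_0$ is in eV. We rounded $\Lambda$ up
and $r$ down. The third row uses the values of $B/M$ and $F$ of
\protect\cite{ADP} at this energy.}
\label{tab}
\begin{center}
\begin{tabular}{cccc|cc|cc}
\hline
 & & & & \multicolumn{2}{c|}{$\varepsilon_0=10^{15}$}
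       & \multicolumn{2}{c}{$\varepsilon_0=10^{14}$}\\
$B/M$ & $F$ & $\Lambda$ & $r$ &
$\beta=0.93$ & $0.92$ & $\beta=0.93$ & $0.92$\\
\hline
0.075 & 1   & 220 & 0.30 & 1.13 & 1.22 & 1.20 & 1.32\\
0.6   & 1   & 330 & 0.18 & 1.26 & 1.36 & 1.37 & 1.50\\
0.6   & 1.8 & 185 & 0.18 & 1.17 & 1.25 & 1.24 & 1.36\\
1     & 1   & 410 & 0.14 & 1.32 & 1.42 & 1.44 & 1.59\\
\hline
\end{tabular}
\end{center}
\end{table}

The results are in Table~\ref{tab}. For the first entry,
$n_{\rm max}=0.15+1.755\times460/722.5=1.27$ and $R=1.13$. Condition
(\ref{cond}) is tightest for this entry, where it reads $1.035\geq0.983$.
In every column the larger cross section removes about three quarters of
the increase obtained by raising $B/M$ to 0.6. For $\varepsilon_0=10^{15}$
eV, $R=1.5$ is out of reach with the standard cross section or a larger
one, even in the strong field limit $B/M=1$.

For the same $\varepsilon_0$ and $B/M=0.6$, a ratio $R=1.3$ requires
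$\Lambda\geq400$ g\,cm$^{-2}$ if $\beta=0.93$, and $\Lambda\geq240$
g\,cm$^{-2}$ if $\beta=0.92$. The limits (\ref{sigma}) on the cross
section are then about 400 and 660 mb, compared with about 1 b at
$10^{19}$ eV in \cite{ADP}.

These numbers do not contradict the simulation of \cite{ADP}, whose
modifications extend down to $10^{14}$ eV and so require a much smaller
$\varepsilon_0$ in (\ref{main}). They show what the mechanism can do when
it is confined to energies beyond the LHC. The simulation of \cite{perc}
is so confined, and enhances strangeness as well as baryons. It gave
34--43\% more muons than standard protons, in showers 22--31 g\,cm$^{-2}$
deeper. At such a depth ($\delta\simeq5$ g\,cm$^{-2}$) the last row with
$\varepsilon_0=10^{15}$ eV gives $n_{\rm max}=1.35$--$1.47$. With our
inputs, that result therefore needs a suppression of neutral pions of
comparable or greater strength.

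The numerical application has several limitations. Energy-weighted
averages of subshower maxima can differ from the true maximum by about 25
g\,cm$^{-2}$ \cite{Cazon25}, and an error of this size in $\delta$ changes
the entries of Table~\ref{tab} by 0.05--0.07. Our value of $N_h$ neglects
the dependence of the muon yield at ground on the starting depth of a
subshower. The lower end of the measured range of $R$ is not excluded. A
firm comparison with data would need tabulated subshowers in
(\ref{general}), together with the experimental uncertainties. Finally, we
have used only averages. The optimal cascade fluctuates strongly, and
requiring agreement with the measured fluctuations can only lower the
bound.

We have shown that, for given subshowers, the largest muon number at given
mean depth is fixed by three properties of the modified collisions: the
attenuation length of the hadronic energy, the ratio of electromagnetic to
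hadronic energy, and the mean energy of the hadrons passed to the
unmodified cascade. The bound holds for any composition and is attained.
Strong colour fields raise it by keeping energy in hadrons over a greater
depth. A rising cross section acts in the opposite direction, and is
therefore limited from above by the muon excess.

\begin{thebibliography}{99}

\bibitem{Matthews} J. Matthews, Astropart. Phys. 22 (2005) 387.

\bibitem{Auger15} A. Aab et al. (Pierre Auger Collaboration),
Phys. Rev. D 91 (2015) 032003.

\bibitem{Albrecht} J. Albrecht et al., Astrophys. Space Sci. 367 (2022) 27,
arXiv:2105.06148.

\bibitem{Auger24} A. Abdul Halim et al. (Pierre Auger Collaboration),
Phys. Rev. D 109 (2024) 102001, arXiv:2401.10740.

\bibitem{Pierog} T. Pierog, K. Werner, Phys. Rev. Lett. 101 (2008) 171101.

\bibitem{ADP} J. Alvarez-Mu\~niz, J. Dias de Deus, C. Pajares,
arXiv:0804.4751.

\bibitem{perc} J. Alvarez-Mu\~niz, L. Cazon, R. Concei\c{c}\~ao,
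J. Dias de Deus, C. Pajares, M. Pimenta, arXiv:1209.6474.

\bibitem{Ulrich} R. Ulrich, R. Engel, M. Unger,
Phys. Rev. D 83 (2011) 054026, arXiv:1010.4310.

\bibitem{Allen} J. Allen, G. Farrar, arXiv:1307.7131.

\bibitem{Baur} S. Baur et al., Phys. Rev. D 107 (2023) 094031,
arXiv:1902.09265.

\bibitem{Manshanden} J. Manshanden, G. Sigl, M.V. Garzelli,
JCAP 02 (2023) 017, arXiv:2208.04266.

\bibitem{Mochi} {\it Modified characteristics of hadronic interactions in
ultra-high-energy cosmic-ray showers}, arXiv:2410.15699.

\bibitem{Blazek} J. Bla\v{z}ek, J. Ebr, J. V\'{\i}cha, E. dos Santos,
T. Pierog, R. Ulrich, arXiv:2601.12422.

\bibitem{Ostapchenko} S. Ostapchenko, G. Sigl, arXiv:2404.02085;
S. Ostapchenko, T. Pierog, G. Sigl, arXiv:2606.20221.

\bibitem{Cazon18} L. Cazon, R. Concei\c{c}\~ao, F. Riehn,
Phys. Lett. B 784 (2018) 68.

\bibitem{Cazon25} L. Cazon, R. Concei\c{c}\~ao, M.A. Martins, F. Riehn,
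arXiv:2504.08610; see also arXiv:2602.22105.

\bibitem{Auger26} A. Abdul Halim et al. (Pierre Auger Collaboration),
arXiv:2607.22323.

\bibitem{Schwinger} J. Schwinger, Phys. Rev. 82 (1951) 664.

\bibitem{Biro} T.S. Bir\'o, H.B. Nielsen, J. Knoll,
Nucl. Phys. B 245 (1984) 449.

\bibitem{Engel} J. Engel, T.K. Gaisser, P. Lipari, T. Stanev,
Phys. Rev. D 46 (1992) 5013.

\bibitem{Bertoin} J. Bertoin, {\it Random Fragmentation and Coagulation
Processes}, Cambridge University Press, 2006.

\bibitem{photons} Pierre Auger Collaboration, arXiv:2209.05926.

\end{thebibliography}

\end{document}
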